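# Loss of boundary conditions for the fractional Hamilton–Jacobi equation via one explicit subsolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quaas and Rodríguez proved that viscosity solutions of $u_t+(-\Delta)^su=|Du|^p$ with large initial data lose their Dirichlet condition in finite time, provided $s+1<p<s/(1-s)$. We give a short proof by comparison with an explicit function. It works for every $p>\max\{1,2s\}$, and the initial datum need only be large at one point. We also give a self-contained proof of their companion theorem on short-time attainment of the boundary condition.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a bounded $C^2$ domain. Write $\ell=\operatorname{diam}\Omega$ and $d(x)=\operatorname{dist}(x,\partial\Omega)$. Throughout,
$$0<s<1,\qquad p>\max\{1,2s\},\qquad \beta^*=\frac{p-2s}{p-1}.$$
Let $u_0\in C(\overline\Omega)$ be nonnegative and vanish on $\partial\Omega$. Consider
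$$
\begin{cases}
u_t+(-\Delta)^su=|Du|^p&\text{in }\Omega\times(0,\infty),\\
u=0&\text{in }(\mathbb R^N\setminus\Omega)\times(0,\infty),\\
u(\cdot,0)=u_0&\text{in }\overline\Omega.
\end{cases}\tag{1}
$$
Barles and Topp [2] proved that (1) has a unique viscosity solution $u\in C(\overline\Omega\times[0,\infty))$, and that it takes its initial values pointwise. We use this only to give meaning to "the solution": our proofs apply to any continuous viscosity solution with $u(\cdot,0)=u_0$.

The condition on $\partial\Omega$ holds in the generalized sense recalled in Section 2. There is *loss of boundary conditions* (LOBC) at time $t$ if $u(\xi,t)>0$ for some $\xi\in\partial\Omega$.

### Previous results

Let $\varphi_1$ be the positive first Dirichlet eigenfunction of $(-\Delta)^s$ in $\Omega$, with $\|\varphi_1\|_\infty=1$.

**Theorem (Quaas–Rodríguez [9, Theorems 1.2 and 1.1]).** *Suppose $s+1<p<s/(1-s)$ and $u_0\in C^\beta(\overline\Omega)$ with $\beta>\beta^*$.*

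**(A)** *For each $T>0$ there is $M=M(N,\Omega,s,p,T)$ such that $\int_\Omega u_0\varphi_1>M$ implies LOBC before time $T$.*

**(B)** *There is $T^*=T^*(N,\Omega,s,p,\beta,[u_0]_{C^\beta})>0$ such that the initial and boundary conditions hold pointwise for $0\le t\le T^*$.*

Most of [9] is devoted to (A), and I know of no other proof of it. It uses the eigenfunction method of Souplet [11], which was applied to LOBC for second-order equations in [8, 10]. This method integrates the equation, so [9] first regularizes $u$ by inf-sup convolution. The regularized inequality holds only on smaller domains. The proof therefore also needs uniform $C^s$ bounds, a stability theorem and a uniform Hopf lemma for the eigenfunctions of those domains. It ends with a nonlocal integration by parts, Poincaré's inequality and an ODE blow-up argument. The range $2s<p\le s+1$ is left as an open question in [9].

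### What is new

We replace that argument by a direct proof of the following pointwise bound.

**Theorem 1.** *There is $\Lambda=\Lambda(N,s,p)>0$ with the following property. Let $x_0\in\Omega$, $R=d(x_0)$ and $A=u_0(x_0)>0$. If*
$$\frac{\Lambda R^p}{A^{p-1}}\le\tau\le\frac{R^{2s}}{\Lambda},\tag{2}$$
*then $u(\cdot,\tau)\ge A/4$ on the closed ball $\overline{B_R(x_0)}$. Since this ball meets $\partial\Omega$, there is LOBC at time $\tau$.*

**Corollary 2.** *Given $T>0$, define $M_0>0$ by*
$$M_0^{p-1}=\max\{\Lambda\ell^p/T,\ \Lambda^2\ell^{p-2s}\}.$$
*If $\max u_0>M_0$, there is LOBC before time $T$. In particular, (A) holds with $M=|\Omega|M_0$.*

*Proof.* Let $x_0$ be a maximum point of $u_0$ and put $\tau=\Lambda R^p/A^{p-1}$. Since $R\le\ell$ and $A>M_0$, we have $\tau<T$ and (2) holds. The last assertion follows from $\int_\Omega u_0\varphi_1\le|\Omega|\max u_0$ and $s+1>\max\{1,2s\}$. ∎

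Thus (A) needs neither the Hölder condition nor the upper bound on $p$. Corollary 2 also answers the open question of [9] whenever $p>1$, and hence completely when $s\ge1/2$. We do not treat $2s<p\le1$.

The proof of Theorem 1 uses only the definition of a viscosity solution and calculus. To cover both theorems of [9], we also prove (B) by the same means.

**Theorem 3.** *Suppose in addition that $p<s/(1-s)$, and that $u_0\le Hd^\beta$ for some $H\ge0$ and $\beta>\beta^*$. Then $u=0$ on $\partial\Omega\times[0,T^*]$ for some $T^*=T^*(N,\Omega,s,p,\beta,H)>0$.*

Taking $H=[u_0]_{C^\beta}$ gives (B).

### The idea and its sources

We place under $u$ a bump of height comparable to $A$, supported in a ball of radius $r(t)\sim t^\theta$. The bump is steep enough at its edge for the gradient term to absorb the diffusion there. It then loses height at rate about $Ar^{-2s}$ through diffusion, and at rate about $(r')^{p/(p-1)}$ through expansion. Both rates are integrable at $t=0$ exactly when
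$$\frac1p<\theta<\frac1{2s}.$$
Such a $\theta$ exists because $p>2s$.

The profile of the bump is adapted from the stationary barrier of Barles, Koike, Ley and Topp [1], which has exponent $1-2s/p$ and a jump across a sphere. They used it for Hölder estimates, following [3]. That a superquadratic gradient term spreads a bound from a single point is familiar from the parabolic Hölder theory [4, 5]. Comparison on interior tangent balls appears in [8], where LOBC in the ball comes from the eigenfunction method. The proof of Theorem 3 uses a power of a distance function as a barrier, as in [6, 9].

## 2. Comparison with explicit functions

Write $L=(-\Delta)^s$ in its symmetric form [7]:
$$Lf(x)=\frac{C_{N,s}}2\int_{\mathbb R^N}\frac{2f(x)-f(x+z)-f(x-z)}{|z|^{N+2s}}\,dz.$$
The integral converges absolutely if $f$ is continuous, is $C^2$ near $x$, and is $O(|y|^s)$ at infinity. Set
$$P\phi=\phi_t+L\phi-|D\phi|^p.$$

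Extend $u$ by zero outside $\overline\Omega$, keeping its values on $\partial\Omega$. Let $\phi\in C(\mathbb R^N\times(0,\tau))$ be $C^2$ near a point $(x,t)\in\overline\Omega\times(0,\tau)$, with $\phi(y,t)=O(|y|^s)$ at infinity. The definition of a viscosity solution ([2], recalled in [9, Definition 2.1]) gives the following.

> **(V)** If $u-\phi$ has a global minimum at $(x,t)$, then either $P\phi(x,t)\ge0$, or $x\in\partial\Omega$ and $u(x,t)\ge0$. At a global maximum the same holds with both inequalities reversed.

Indeed, at a minimum the definition uses the lower semicontinuous envelope of $u$, and evaluates the integral outside a small ball on that envelope. Since $\phi$ is continuous, passing to the envelope preserves the global minimum at $(x,t)$. Replacing the envelope by $\phi$ can then only increase the integral. The case of a maximum is symmetric.

**Lemma 4.** *Let $v\in C(\mathbb R^N\times(0,\tau])$ satisfy $|v(x,t)|\le C(1+|x|)^s$. Assume:*

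1. *$v\le0$ for $x\notin\Omega$;*
2. *$v(\cdot,t)\le u(\cdot,t)+o(1)$ uniformly on $\overline\Omega$ as $t\downarrow0$;*
3. *at each point of $\overline\Omega\times(0,\tau)$ where $v>u$, the function $v$ is $C^2$ nearby and $Pv\le0$.*

*Then $v\le u$ on $\overline\Omega\times(0,\tau]$. The same holds with the inequalities in 1–3 and in the conclusion reversed.*

*Proof.* Suppose not, and put $\phi=v-\eta/(\tau-t)$. For small $\eta>0$, the function $u-\phi$ is negative somewhere. It is positive for $x\notin\overline\Omega$, for $t$ near $0$, and for $t$ near $\tau$. So it attains a negative global minimum at some $(x,t)\in\overline\Omega\times(0,\tau)$.

At this point $u<v$. In particular $u(x,t)<0$ if $x\in\partial\Omega$. Hence (V) gives
$$0\le P\phi=Pv-\frac{\eta}{(\tau-t)^2}<0,$$
a contradiction. For the reversed statement, use a maximum of $u-v-\eta/(\tau-t)$. ∎

Taking $v=0$ shows that $u\ge0$.

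## 3. Proof of Theorem 1

In this section, $C$ and $C_1$ depend only on $N,s,p$. We may assume $x_0=0$.

**Step 1: the profile.** For $0<\varepsilon<1$ put
$$h(y)=(1-|y|^2)_+,\qquad \alpha=1-\frac{2s}p\in(0,1),\qquad \psi=\frac{h^\alpha+h^\varepsilon}2.$$
Then $\psi$ is continuous, is smooth in $B_1$, vanishes outside $B_1$, and satisfies $0\le\psi\le1$. We claim that, with $C_1$ independent of $\varepsilon$,
$$L\psi\le C_1\bigl(1+|D\psi|^p\bigr)\quad\text{in }B_1.\tag{3}$$

Fix $y\in B_1$ and let $\rho=h(y)/4$. Since $h$ is $2$-Lipschitz, $h\ge h(y)/2$ on $B_\rho(y)$. For every $a\in(0,1)$, the matrix
$$D^2(h^a)=-2ah^{a-1}I+a(a-1)h^{a-2}\,Dh\otimes Dh$$
has operator norm at most $6h^{-2}$ in $B_1$. In the integral defining $L\psi(y)$, use Taylor's formula for $|z|<\rho$ and $0\le\psi\le1$ for $|z|\ge\rho$. This gives
$$L\psi(y)\le C\bigl(h(y)^{-2}\rho^{2-2s}+\rho^{-2s}\bigr)\le Ch(y)^{-2s}.$$
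On the other hand,
$$|D\psi|=|y|\bigl(\alpha h^{\alpha-1}+\varepsilon h^{\varepsilon-1}\bigr)\ge\alpha|y|\,h^{-2s/p}.$$
Thus $h^{-2s}\le(2/\alpha)^p|D\psi|^p$ when $|y|\ge1/2$, while $h^{-2s}\le2$ when $|y|<1/2$. This proves (3).

**Step 2: the subsolution.** Let $q=p/(p-1)$ and let $\theta$ be the midpoint of $\bigl(\frac1p,\frac1{2s}\bigr)$. For $0<t\le\tau$ define
$$r(t)=R\Bigl(\frac t\tau\Bigr)^{\theta},\qquad k(t)=\int_0^t\bigl(C_1A\,r(\sigma)^{-2s}+(2r'(\sigma))^q\bigr)\,d\sigma,$$
and
$$v(x,t)=A\,\psi\Bigl(\frac{x}{r(t)}\Bigr)-k(t).$$
The integral converges because $2s\theta<1$ and $(1-\theta)q<1$. Evaluating it and using (2), we get
$$k(\tau)=\frac{C_1}{1-2s\theta}\,\frac{A\tau}{R^{2s}}+\frac{(2\theta)^q}{1-(1-\theta)q}\Bigl(\frac{R^p}\tau\Bigr)^{\frac1{p-1}}\le C\bigl(\Lambda^{-1}+\Lambda^{-\frac1{p-1}}\bigr)A.$$
Condition (2) also gives $A^{1-p}R^{p-2s}\le\Lambda^{-2}$. We can therefore fix $\Lambda=\Lambda(N,s,p)$ so large that
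$$k(\tau)\le\frac A4,\qquad C_1A^{1-p}R^{p-2s}\le\frac12.\tag{4}$$

Let $|x|<r(t)$. By scaling, (3), (4) and $r\le R$,
$$Lv\le C_1Ar^{-2s}+C_1A^{1-p}r^{p-2s}|Dv|^p\le C_1Ar^{-2s}+\tfrac12|Dv|^p.$$
For $a,b\ge0$ we have $ab\le\frac12b^p+(2a)^q$, as one sees by considering whether or not $b^{p-1}\ge2a$. Hence
$$v_t=-\frac{r'}r\,x\cdot Dv-k'\le r'|Dv|-k'\le\tfrac12|Dv|^p-C_1Ar^{-2s}.$$
Adding the two estimates gives
$$Pv\le0\quad\text{for }|x|<r(t).\tag{5}$$

**Step 3: comparison.** For $|x|\ge r(t)$ we have $v=-k(t)<0\le u$. Since $B_{r(t)}\subset\Omega$, this and (5) verify conditions 1 and 3 of Lemma 4. For $|x|<r(t)$,
$$v(x,t)-u(x,t)\le A-u(x,t)=u(0,0)-u(x,t).$$
The right side tends to zero uniformly as $t\downarrow0$, because $r(t)\to0$ and $u$ is continuous. So condition 2 holds too.

Lemma 4 and (4) now give
$$u(x,\tau)\ge v(x,\tau)\ge\frac A2\,h(x/R)^\varepsilon-\frac A4\qquad\text{for }|x|<R.$$
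Letting $\varepsilon\downarrow0$ yields $u(\cdot,\tau)\ge A/4$ in $B_R$. Since $u(\cdot,\tau)$ is continuous on $\overline\Omega$, the bound holds on $\overline{B_R}$. ∎

This completes the proof of Theorem 1, and therefore of (A).

## 4. Short-time attainment

This section is independent of Section 3. We first compute $L$ on a power of the distance to a ball.

**Lemma 5.** *Let $0<\gamma<s$. There is a continuous function $G:[0,\infty)\to\mathbb R$, depending only on $N,s,\gamma$, with $G(0)>0$ and the following property. For any ball $B_\rho(z)$, the function $\delta(x)=(|x-z|-\rho)_+$ satisfies*
$$L(\delta^\gamma)=\delta^{\gamma-2s}\,G(\delta/\rho)\quad\text{where }\delta>0.$$

*Proof.* By symmetry take $z=0$ and evaluate at $x=\rho(1+\kappa)e_1$, where $\kappa=\delta(x)/\rho$. We have $\delta(\rho e_1+\kappa\rho y)^\gamma=(\kappa\rho)^\gamma f_\kappa(y)$, with
$$f_\kappa(y)=\Bigl(\frac{|e_1+\kappa y|-1}{\kappa}\Bigr)_+^\gamma=\Bigl(\frac{2y_1+\kappa|y|^2}{|e_1+\kappa y|+1}\Bigr)_+^\gamma.$$
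By scaling, the identity holds with $G(\kappa)=Lf_\kappa(e_1)$.

The second expression also defines $f_0(y)=(y_1)_+^\gamma$. It is jointly continuous in $(\kappa,y)$ for $\kappa\ge0$, and jointly smooth where $y_1>0$. Moreover $0\le f_\kappa(y)\le|y|^\gamma$. By dominated convergence, $G$ is continuous on $[0,\infty)$.

Integrating out the last $N-1$ variables shows that $G(0)$ is a positive multiple of
$$J=\int_0^\infty\frac{2-(1+t)^\gamma-(1-t)_+^\gamma}{t^{1+2s}}\,dt.$$
The numerator is $O(t^2)$ at zero and $O(t^\gamma)$ at infinity, so integration by parts gives
$$\frac{2s}\gamma J=\lim_{\eta\downarrow0}\Bigl(\int_\eta^1\frac{(1-t)^{\gamma-1}}{t^{2s}}\,dt-\int_\eta^\infty\frac{(1+t)^{\gamma-1}}{t^{2s}}\,dt\Bigr).$$
Substitute $t=\sigma/(1-\sigma)$ in the second integral. Its lower limit becomes $\eta/(1+\eta)$, and replacing this by $\eta$ makes an error $O(\eta^{2-2s})$. Thus
$$\frac{2s}\gamma J=\int_0^1\frac{(1-t)^{\gamma-1}-(1-t)^{2s-\gamma-1}}{t^{2s}}\,dt,$$
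which is positive because $\gamma<2s-\gamma$. ∎

**Proof of Theorem 3.** The condition $p<s/(1-s)$ is equivalent to $\beta^*<s$. Let $\gamma$ be the midpoint of $(\beta^*,\min\{\beta,s\})$ and put
$$K=1+H\ell^{\beta-\gamma},\qquad \mu=(p-1)(\gamma-\beta^*)>0.$$
Then $u_0\le Kd^\gamma$.

Choose $\rho>0$ such that $\Omega$ has an exterior tangent ball of radius $2\rho$ at every boundary point. Fix $\xi\in\partial\Omega$, with outer unit normal $\nu$, and let $0<\eta<\rho$. Let $\delta$ be the distance to the ball $B_\rho(\xi+(\rho+\eta)\nu)$. Then $\delta(\xi)=\eta$ and
$$\max\{d,\eta\}\le\delta\le\ell+\rho\quad\text{on }\overline\Omega.$$

For $0\le t\le\tau$ set
$$w(x,t)=K\Bigl(1+\frac t\tau\Bigr)\delta(x)^\gamma.$$
This function is nonnegative, is smooth for $x$ near $\overline\Omega$, and satisfies $w(\cdot,0)\ge u_0$. By Lemma 5 and $|Dw|\le2K\delta^{\gamma-1}$,
$$Pw\ge K\delta^{\gamma-2s}\Bigl[\frac{\delta^{2s}}\tau+\Bigl(1+\frac t\tau\Bigr)G(\delta/\rho)-2^pK^{p-1}\delta^\mu\Bigr]\quad\text{on }\overline\Omega\times(0,\tau).$$

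Since $G(0)>0$, $\mu>0$ and $1\le1+t/\tau\le2$, there is $\delta_0>0$ such that the last two terms in the bracket have positive sum when $\delta\le\delta_0$. When $\delta_0\le\delta\le\ell+\rho$, their sum is at least $-C_2$ for some $C_2>0$. Both constants depend only on $N,\Omega,s,p,\beta,H$.

Taking $\tau=T^*:=\delta_0^{2s}/C_2$ therefore gives $Pw\ge0$. The reversed form of Lemma 4 yields $u\le w$, so
$$0\le u(\xi,t)\le2K\eta^\gamma\qquad\text{for }0\le t\le T^*.$$
Since $T^*$ does not depend on $\xi$ or $\eta$, letting $\eta\downarrow0$ finishes the proof. ∎

**Remark (the exponent in (B) is sharp).** It is noted in [9] that the condition $\beta>\beta^*$ might not be optimal. Theorem 1 shows that it cannot be weakened to $\beta\ge\beta^*$. In the range of (B), take
$$u_0=\Lambda^{2/(p-1)}d^{\beta^*}\in C^{\beta^*}(\overline\Omega).$$
Then (2) holds at every $x_0\in\Omega$ with $\tau=d(x_0)^{2s}/\Lambda$. Hence LOBC occurs at all sufficiently small positive times.

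## References

1. G. Barles, S. Koike, O. Ley, E. Topp, *Regularity results and large time behavior for integro-differential equations with coercive Hamiltonians*, Calc. Var. Partial Differential Equations 54 (2015). arXiv:1404.4695.
2. G. Barles, E. Topp, *Existence, uniqueness, and asymptotic behavior for nonlocal parabolic problems with dominating gradient terms*, SIAM J. Math. Anal. 48 (2016). arXiv:1404.7804.
3. I. Capuzzo Dolcetta, F. Leoni, A. Porretta, *Hölder estimates for degenerate elliptic equations with coercive Hamiltonians*, Trans. Amer. Math. Soc. 362 (2010).
4. P. Cardaliaguet, C. Rainer, *Hölder regularity for viscosity solutions of fully nonlinear, local or nonlocal, Hamilton–Jacobi equations with superquadratic growth in the gradient*, SIAM J. Control Optim. 49 (2011). arXiv:1001.5191.
5. P. Cardaliaguet, L. Silvestre, *Hölder continuity to Hamilton–Jacobi equations with superquadratic growth in the gradient and unbounded right-hand side*, Comm. Partial Differential Equations 37 (2012). arXiv:1110.3900.
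6. G. Dávila, A. Quaas, E. Topp, *Continuous viscosity solutions for nonlocal Dirichlet problems with coercive gradient terms*, Math. Ann. 369 (2017).
7. E. Di Nezza, G. Palatucci, E. Valdinoci, *Hitchhiker's guide to the fractional Sobolev spaces*, Bull. Sci. Math. 136 (2012).
8. A. Porretta, Ph. Souplet, *Analysis of the loss of boundary conditions for the diffusive Hamilton–Jacobi equation*, Ann. Inst. H. Poincaré Anal. Non Linéaire 34 (2017), 1913–1923.
9. A. Quaas, A. Rodríguez, *Analysis of the attainment of boundary conditions for a nonlocal diffusive Hamilton–Jacobi equation*, arXiv:1804.05121 (2018).
10. A. Quaas, A. Rodríguez, *Loss of boundary conditions for fully nonlinear parabolic equations with superquadratic gradient terms*, J. Differential Equations 264 (2018). arXiv:1609.09692.
11. Ph. Souplet, *Gradient blow-up for multidimensional nonlinear parabolic equations with general boundary conditions*, Differential Integral Equations 15 (2002), 237–256.
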